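# Exact-order Dirichlet heat kernel estimates for relativistic stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In unbounded sets, the known upper and lower bounds for the Dirichlet heat kernel of $m-(m^{2/\alpha}-\Delta)^{\alpha/2}$ differ by an exponentially large factor. We determine the kernel up to a constant factor. For bounded times we prove a factorization, uniform for $m\le M$, and characterize the open sets in which it holds. For all times we treat half-spaces, half-space-like sets and, when $d\ge3$, exterior sets. In a half-space the correct boundary factors depend on the displacement $y-x$.

## 1. Introduction

Let $d\ge1$, $\alpha\in(0,2)$ and $m\ge0$, and put $a=\alpha/2$ and $\mu=m^{1/\alpha}$. Under $\mathbb P^m_x$, let $X$ be the Lévy process with exponent $(|\xi|^2+\mu^2)^a-m$, started at $x$. Write $p^m$ for its transition density, $\tau_D$ for the exit time from an open set $D$, and $p^m_D$ for the density of the killed process. Let $\delta_D(x)=\operatorname{dist}(x,D^c)$.

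### Known results

Put $\psi(r)=e^{-r}(1+r^{(d+\alpha-1)/2})$. Chen, Kim and Song [5, Theorem 1.1] proved that for $C^{1,1}$ sets $D$, $m\le M$ and $t\le T$, the kernel $p_D^m(t,x,y)$ is bounded below and above by constant multiples of
$$\Big(1\wedge\frac{\delta_D(x)^{a}}{\sqrt t}\Big)\Big(1\wedge\frac{\delta_D(y)^{a}}{\sqrt t}\Big)\Big(t^{-d/\alpha}\wedge\frac{t\,\psi(c\mu|x-y|)}{|x-y|^{d+\alpha}}\Big),\tag{1.1}$$
with $c=1$ in the lower bound and $c=1/16$ in the upper bound. They also treated large times in bounded sets. The main later results are the following.

- For fixed $m$, [8, Theorem 1.3 and Corollary 1.4] improves $1/16$ to $1/4$. It covers $\kappa$-fat sets, with survival probabilities as boundary factors. For other classes of processes see [2, 10, 12].
- For $m=0$ there is no exponential term. Matching bounds are known in $C^{1,1}$ sets [4], in factorized form in $\kappa$-fat sets [1], and in explicit form in $C^{1,\mathrm{Dini}}$ sets [11].
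- Bounds for all times are known in half-space-like $C^{1,1}$ sets [6] and in exterior $C^{1,1}$ sets with $d\ge3$ [7]. For $t\ge1/m$ they contain the factor $\exp(-c\min\{\mu|x-y|,\mu^{2-\alpha}|x-y|^2/t\})$, with different unspecified constants $c$ on the two sides.

To my knowledge, matching exponential factors have not been obtained in these unbounded settings for $m>0$. For the Laplacian in a ball, the analogous problem was solved in [14].

### New results

Let $\lambda^m(U)$ be the bottom of the spectrum of $(\mu^2-\Delta)^a-m$ in $U$ with zero exterior condition. Call a nonempty open set $D$ *spectrally fat*, with constant $K$, if
$$\lambda^0(D\cap B(x,r))\le Kr^{-\alpha}\qquad(x\in D,\ 0<r\le1).$$
Every $\kappa$-fat set is spectrally fat, because $D\cap B(x,r)$ then contains a ball of radius comparable to $r$.

**Theorem 1.** *Let $M,T>0$.*

*(i) If $D$ is spectrally fat, then for $0\le m\le M$, $0<t\le T$ and $x,y\in D$,*
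$$p^m_D(t,x,y)\asymp \mathbb P^m_x(\tau_D>t)\,\mathbb P^m_y(\tau_D>t)\,p^m(t,x,y),\tag{1.2}$$
*and $\mathbb P^m_x(\tau_D>t)\asymp\mathbb P^0_x(\tau_D>t)$. The constants depend only on $d,\alpha,K,M,T$.*

*(ii) Conversely, if the upper bound in (1.2) holds on $(0,T]\times D\times D$ for one $m\ge0$, then $D$ is spectrally fat.*

*(iii) If $D$ in (i) is bounded, then for $t\ge T$, with constants depending also on $\operatorname{diam}D$,*
$$p^m_D(t,x,y)\asymp e^{-\lambda^m(D)t}\,\mathbb P^0_x(\tau_D>T)\,\mathbb P^0_y(\tau_D>T).$$

In $C^{1,1}$ sets [4], and in the $C^{1,\mathrm{Dini}}$ sets of [11], one has $\mathbb P^0_x(\tau_D>t)\asymp1\wedge\delta_D(x)^a/\sqrt t$ for $t\le T$. So **in these sets (1.1) holds with $c=1$ on both sides**. The characterization given by (i) and (ii) appears to be new even for $m=0$.

The main result has no restriction on time or mass. Let $H=\{z:z_d>0\}$. Given $m,t>0$ and $x,y\in\mathbb R^d$, define
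$$u_\circ=\mu^{\alpha-2}t+\frac{|x-y|}{\mu},\qquad V(s)=\frac{s^{a}}{\sqrt t}+\frac{s}{\sqrt{u_\circ}},\qquad \beta(s)=1\wedge\frac{V(s)}{1\wedge V(u_\circ/|x_d-y_d|)},$$
with $V(\infty)=\infty$.

**Theorem 2.** *For all $m,t>0$ and $x,y\in H$, with constants depending only on $d$ and $\alpha$,*
$$p^m_H(t,x,y)\asymp\beta(x_d)\,\beta(y_d)\,p^m(t,x,y).$$

**Theorem 3.** *Let $D$ be spectrally fat and put $h_D(x)=\mathbb P^0_x(\tau_D>1)$. Let $\ell>0$, $0<m\le M$, $t\ge3$ and $x,y\in D$. The following hold with constants depending only on $d,\alpha,K,M,\ell$.*

*(i) If $\{z_d>\ell\}\subset D\subset H$, then*
$$p^m_D(t,x,y)\asymp h_D(x)h_D(y)\,\beta(1+x_d)\beta(1+y_d)\,p^m(t,x,y).$$

*(ii) If $d\ge3$ and $D\supset\{|z|>\ell\}$, then $p^m_D(t,x,y)\asymp h_D(x)h_D(y)\,p^m(t,x,y)$.*

For $C^{1,1}$ sets, $h_D\asymp1\wedge\delta_D^a$. Theorems 1 and 3 therefore give the exact order of the Dirichlet heat kernel in every case covered by [5, 6, 7]. Large times in other unbounded sets, including exterior sets with $d\le2$, are not treated here.

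The free kernel can also be made explicit. Put $A=mt+\mu|x-y|$. For $A\le1$, use (2.1) and (2.3) below. For $A\ge1$, let $\theta$ be the unique vector with
$$|\theta|<\mu,\qquad \alpha t(\mu^2-|\theta|^2)^{a-1}\theta=y-x,$$
and let $m_*=(\mu^2-|\theta|^2)^a$. Set $\omega(N)=N^{1-a}$ for $N\le1$ and $\omega(N)=N^{1/2}$ for $N\ge1$. Laplace's method (Section 6) gives
$$p^m(t,x,y)\asymp\mu^dA^{-(d+1)/2}\,\omega(m_*t)\,e^{(m-m_*)t-\theta\cdot(y-x)}.\tag{1.3}$$

**Example.** Let $d\ge2$, $m=1$ and $x_d=y_d=s$. Theorem 2 reads
$$\frac{p^1_H(t,x,y)}{p^1(t,x,y)}\asymp1\wedge\Big(\frac{s^\alpha}{t}+\frac{s^2}{t+|x-y|}\Big).$$
For $t\ge1$, $s=\sqrt t$ and $|x-y|\ge t^2$, this ratio is of order $t^{a-1}$, although both survival probabilities are of order one. So (1.2) fails for large times, and the global estimates cannot be made exact just by correcting the exponential term.

Section 3 uses Meyer's construction, the exit-time decomposition of [1, 4], and the comparison of exit probabilities with mean exit times used in [3]. Section 7 uses the "push inward" idea of Chen and Tokle [9]. The main new tool is Lemma 6, a factorization for Brownian bridges observed on an arbitrary countable set of times.

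## 2. Facts used

The kernel $p_D^m$ is symmetric, is continuous on $(0,\infty)\times D\times D$, and satisfies
$$p^m_D(t,x,y)=t^{-d/\alpha}p^{mt}_{t^{-1/\alpha}D}(1,t^{-1/\alpha}x,t^{-1/\alpha}y).\tag{2.1}$$
The Lévy density $j^m$ satisfies
$$j^m\le j^0,\qquad\int(j^0-j^m)=m,\qquad j^m(z)\asymp|z|^{-d-\alpha}\psi(\mu|z|).\tag{2.2}$$
Uniformly for $0\le m\le M$ and $t\le T$,
$$p^m(t,x,y)\asymp t^{-d/\alpha}\wedge tj^m(x-y).\tag{2.3}$$
See [5, Section 2 and Theorem 4.1]. Comparing symbols gives $\lambda^0(U)-m\le\lambda^m(U)\le\lambda^0(U)$.

For $k\ge0$ put $\phi_k(\lambda)=(\lambda+k)^a-k^a\asymp\lambda(\lambda+k)^{a-1}$. Under $\mathbf P^k$, let $S$ be a subordinator with Laplace exponent $\phi_k$. Let $W$ be an independent Brownian motion with generator $\Delta$ and density $g_u$. Then $\mathbb P_x^m$ is the law of $x+W_S$ under $\mathbf P^{\mu^2}$.

The density of $S_t$ is $\eta^k_t(u)=e^{tk^a-ku}\eta_t(u)$, where $\eta_t$ is the one-sided stable density. The function $\eta_1$ is positive and continuous on $(0,\infty)$. Its classical asymptotics at $0$ and $\infty$ [15, Section 2.5], together with scaling, give
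$$u\,\eta_t(u)\asymp\omega(N(t,u))\,e^{-(1-a)N(t,u)},\qquad N(t,u)=t(at/u)^\gamma,\quad\gamma=\frac a{1-a}.\tag{2.4}$$

Now let $W$ be one-dimensional, $x>0$, and $\tau=\inf\{s:x+W_{S_s}\le0\}$. Both $\phi_k(\xi^2)$ and $\xi^2/\phi_k(\xi^2)$ increase in $\xi>0$. Hence [13, Corollary 3.2 and Theorem 4.4] gives, with absolute constants,
$$\mathbf P^k(\tau>s)\asymp1\wedge\big(s\,\phi_k(x^{-2})\big)^{-1/2}.\tag{2.5}$$
Since $0$ is regular for $(-\infty,0)$, restricting the infimum defining $\tau$ to rational $s$ almost surely does not change it. Also, $\tau$ has no atoms, since at a fixed time the process has a density and almost surely does not jump.

## 3. Proof of Theorem 1

The following lemma will be applied both to $X$ and to $S$.

**Lemma 4.** *Let $Z$ be a Lévy process in $\mathbb R^n$ with respect to a right-continuous filtration, with $Z_0=0$, densities $f_s$ and Lévy density $\nu$. Suppose that $0<q\le1=q(0)$ and that:*

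*(a) $q*q\le C_0q$, and $q(z)\le C_0q(z')$ for $|z-z'|\le1$;*

*(b) $f_{1/4}\le C_0$, and $\nu(z)+f_s(z)\le C_0q(z)$ for $|z|\ge1$, $s\le1$;*

*(c) $P(|Z_\sigma|\ge1)\le C_0E\sigma$ for all bounded stopping times $\sigma$.*

*Then, for every stopping time $\zeta$,*
$$P(Z_{1/2}\in dz,\ \zeta>1/2)\le C\,E[\zeta\wedge1]\,q(z)\,dz,\qquad C=C(C_0).$$

*Proof.* For $|z|\le3$, the Markov property at time $1/4$ bounds the density by $C_0P(\zeta>1/4)\le4C_0E[\zeta\wedge1]$, while $q(z)\ge C_0^{-3}$.

For $|z|>3$, let $\sigma=\inf\{s:|Z_s|\ge1\}$. The density is at most
$$E\big[f_{1/2-\sigma}(z-Z_\sigma);\ \sigma<\zeta\wedge\tfrac12\big].$$
By (a)–(c), the part with $|Z_\sigma|\le2$ is at most
$$Cq(z)P(|Z_{\sigma\wedge\zeta\wedge1}|\ge1)\le Cq(z)E[\zeta\wedge1].$$
By the compensation formula, the remaining part is at most
$$E\int_0^{\sigma\wedge\zeta\wedge1/2}\!\int_{|w|>2}\nu(w-Z_s)f_{1/2-s}(z-w)\,dw\,ds\le CE[\zeta\wedge1]\sup_{s\le1}q*f_s(z).$$
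Splitting $f_s$ into its parts inside and outside the unit ball shows that $q*f_s\le Cq$. ∎

**Proof of (i).** By (2.1) we may take $t=1$. The new mass is at most $MT$. For the rescaled set, $U_x:=D\cap B(x,1)$ satisfies $\lambda^0(U_x)\le K(1\vee T)$. Put
$$q=1\wedge j^m,\qquad\bar\tau_m(x)=\mathbb E^m_x[\tau_D\wedge1].$$
We drop the superscript $m$ where possible. Steps 1–3 hold for every open set $D$.

*Step 1: upper bound.* By (2.3), $p(1,0,\cdot)\asymp p(2,0,\cdot)\asymp q$. Together with (2.2) and (2.3), this gives (a) and (b) for $Z=X-X_0$.

For (c), apply Dynkin's formula to a smooth $f\ge0$ with $f(0)=0$ and $f=1$ on $\{|z|\ge1\}$. Since $j^m\le j^0$, the constant in (c) is the same for all $m\ge0$.

Lemma 4 gives $p_D(\frac12,x,z)\le C\bar\tau_m(x)q(z-x)$. By symmetry and the semigroup property,
$$p_D(1,x,y)\le C\bar\tau_m(x)\bar\tau_m(y)q(x-y).\tag{3.1}$$

*Step 2: lower bound.* Since $q\le j^m$, we can write $X$ as the sum of a compound Poisson process with Lévy density $q$ and an independent Lévy process. Let $\sigma$ be the first jump time of the compound Poisson part, and let $\xi=\tau_{U_x}\wedge\sigma\wedge1$.

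If $\xi<\tau_D\wedge1$, then $\xi=\sigma$ or $|X_\xi-x|\ge1$. The first event has probability $\|q\|_1\mathbb E_x\xi$. The second has probability at most $C\mathbb E_x\xi$, by (c). Hence
$$\bar\tau_m(x)\le C\,\mathbb E_x\xi.\tag{3.2}$$

Let $O\supset U_x$ be open, with killed semigroup $P^O_s$, and let $f\ge0$. The strong Markov property at $\sigma$ and the compensation formula give
$$P_1^Of(x)\ge\mathbb E_x\int_0^\xi\!\int_Oq(w-X_s)P^O_{1-s}f(w)\,dw\,ds.\tag{3.3}$$
For $s<\xi$ and $w\in B(y,1)$ we have $q(w-X_s)\ge cq(x-y)$.

First take $O=U_x$ and $f=1$. The kernel $p_{U_x}(1,\cdot,\cdot)$ is bounded, and the Hilbert–Schmidt norm dominates the operator norm. Therefore
$$\int_{U_x}\mathbb P_w(\tau_{U_x}>1)\,dw\ge c\iint p_{U_x}(1,w,z)^2\,dw\,dz\ge ce^{-2\lambda^0(U_x)}.$$
Now (3.2) and (3.3) give
$$ce^{-2\lambda^0(U_x)}\bar\tau_m(x)\le\mathbb P_x(\tau_{U_x}>1)\le\mathbb P_x(\tau_D>1)\le\bar\tau_m(x).\tag{3.4}$$

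Next take $O=D$ and $f$ arbitrary. For almost every $y\in D$ we obtain
$$\begin{aligned}p_D(1,x,y)&\ge cq(x-y)\,\mathbb E_x\int_0^\xi\!\int_{U_y}p_D(1-s,y,w)\,dw\,ds\\&\ge cq(x-y)\,\bar\tau_m(x)\,\mathbb P_y(\tau_{U_y}>1).\end{aligned}\tag{3.5}$$

*Step 3: changing the mass.* By (2.2), the process of mass $0$ is the process of mass $m$ plus an independent compound Poisson process of rate $m$. Let $\sigma'$ be its first jump time. The variable $\xi'=\tau_D\wedge\sigma'\wedge1$ is the same for both processes. We have
$$E\xi'=\int_0^1e^{-ms}\,\mathbb P^m_x(\tau_D>s)\,ds\asymp\bar\tau_m(x)$$
and
$$E\xi'\le\bar\tau_0(x)\le E\xi'+P(\sigma'\le\xi')=(1+m)E\xi'.$$
Thus $\bar\tau_m\asymp\bar\tau_0$.

For spectrally fat $D$, Step 3 and (3.1), (3.4), (3.5) prove (i), with the lower bound for almost every $y$. That bound extends to every $y$, because $p_D$ is continuous and $y\mapsto\mathbb P_y(\tau_D>1)$ is lower semicontinuous by Fatou's lemma.

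**Proof of (ii).** Let $C_1$ be the constant in the assumed bound, and fix $x\in D$ and $t\le T$. Integrate the bound in $y$ and divide by $\mathbb P_x(\tau_D>t)$, which is positive by (3.4) and scaling. This gives
$$\int_Dp(t,x,y)\,\mathbb P_y(\tau_D>t)\,dy\ge1/C_1.$$
By (c) and scaling, there is an $L$, independent of $x$ and $t$, such that
$$\mathbb P_0\Big(\sup_{s\le t}|X_s|\ge Lt^{1/\alpha}\Big)\le\frac1{4C_1}.$$
So some $y\in D\cap B(x,Lt^{1/\alpha})$ satisfies $\mathbb P_y(\tau_D>t)\ge1/(2C_1)$. With $U=D\cap B(x,2Lt^{1/\alpha})$,
$$\frac1{4C_1}\le\mathbb P_y(\tau_U>t)\le|U|^{1/2}e^{-\lambda^m(U)t/2}\|p_U(t/2,y,\cdot)\|_2\le Ce^{-\lambda^m(U)t/2}.$$
Hence $\lambda^0(U)\le(C+mT)/t$. This is the required bound for radii up to $2LT^{1/\alpha}$. Domain monotonicity extends it to all radii up to $1$.

**Proof of (iii).** Put $h(x)=\mathbb P^0_x(\tau_D>T)$ and $\lambda=\lambda^m(D)\in[0,K]$. By (i), $p_D(T,x,y)\asymp h(x)h(y)$. Taking operator norms gives $\|h\|_2\asymp1$.

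The normalized nonnegative ground state satisfies $\varphi=e^{\lambda T}P^D_T\varphi\asymp\langle h,\varphi\rangle h$. Taking $L^2$ norms shows that $\varphi\asymp h$. Thus $p_D(T,x,y)\asymp\varphi(x)\varphi(y)$, and applying $P^D_{t-T}$ finishes the proof. ∎

## 4. Brownian bridges observed on a set

In this section and the next, all processes are one-dimensional. Let $R\subset(0,u)$ be countable, $x>0$ and $y\in\mathbb R$. Let $F^u_R(x,y)$ be the probability that the Brownian bridge from $x$ to $y$ of duration $u$ is positive at every time in $R$.

For $z,y>0$, the heat kernel of Brownian motion killed at $0$ is
$$g^+_s(z,y)=g_s(z-y)(1-e^{-zy/s})=(\pi s)^{-1/2}e^{-(z^2+y^2)/(4s)}\sinh\frac{zy}{2s}.$$

**Lemma 5.** *The function $y\mapsto F^u_R(x,y)$ is nondecreasing on $\mathbb R$, and $F_R^u(x,y)/y$ is nonincreasing on $(0,\infty)$. Hence, for $z_0>0$ and $z\in\mathbb R$,*
$$\mathbf 1_{\{z\ge z_0\}}F^u_R(x,z_0)\le F^u_R(x,z)\le(1+|z|/z_0)F^u_R(x,z_0).\tag{4.1}$$

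*Proof.* Raising the endpoint adds a nonnegative linear function to the bridge, which proves the first claim.

For the second, by monotone limits we may assume $R=\{s_1<\dots<s_n\}$. Put $s_{n+1}=u$ and $r_i=s_{i+1}-s_i$, and define
$$f_1(y)=g_{s_1}(y-x),\qquad f_{i+1}(y)=\int_0^\infty f_i(z)g_{r_i}(y-z)\,dz,\qquad L_i(y)=\frac{f_i(y)}{g^+_{s_i}(x,y)}.$$
We show by induction that $L_i$ is nonincreasing on $(0,\infty)$. This holds for $L_1(y)=(1-e^{-xy/s_1})^{-1}$. Next,
$$L_{i+1}(y)=\int_0^\infty\frac{L_i(z)}{1-e^{-zy/r_i}}\,\pi_y(dz),\qquad\pi_y(dz)=\frac{g^+_{s_i}(x,z)g^+_{r_i}(z,y)}{g^+_{s_{i+1}}(x,y)}\,dz.$$
The integrand is nonincreasing in both $z$ and $y$, and $\pi_y$ is a probability measure.

For $y'>y$, the density $d\pi_{y'}/d\pi_y$ is proportional to $\sinh(\frac{zy'}{2r_i})/\sinh(\frac{zy}{2r_i})$. This increases in $z$, because $w\coth w$ is increasing. So $\pi_{y'}$ stochastically dominates $\pi_y$, and $L_{i+1}(y')\le L_{i+1}(y)$.

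Finally, $F^u_R(x,y)/y=L_{n+1}(y)\cdot(1-e^{-xy/u})/y$ is a product of positive nonincreasing functions. ∎

Let $G^v_R(x)$ be the probability that $x+W_s>0$ for all $s\in R\cap(0,v)$.

**Lemma 6.** *Let $x,y>0$, $0<\delta\le1$ and*
$$v=\delta^2\rho^2,\qquad\rho=\frac{u}{2\sqrt u+|x-y|}.\tag{4.2}$$
*Then $F^u_R(x,y)\asymp G^v_R(x)\,G^v_{u-R}(y)$, with constants depending only on $\delta$.*

*Proof.* Note that $v\le u/4$ and $|x-y|v/u\le\sqrt v$. Put
$$F_1(z)=F^v_{R\cap(0,v)}(x,z),\qquad F_2(z)=F^v_{(u-R)\cap(0,v)}(y,z).$$
By (4.1), $G^v_R(x)=EF_1(x+W_v)\asymp F_1(x+\sqrt v)$. Likewise $G^v_{u-R}(y)\asymp F_2(y+\sqrt v)$.

Let $Z_1,Z_2$ be the positions of the bridge at times $v$ and $u-v$. The pair $(Z_1-x,Z_2-y)/\sqrt v$ is Gaussian. Its means lie in $[-1,1]$, its variances in $[\frac32,2]$, and its correlation in $[0,\frac13]$. Given $Z_1,Z_2$, the three pieces of the path are independent bridges.

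Dropping the constraint on the middle piece and using (4.1),
$$F^u_R(x,y)\le E[F_1(Z_1)F_2(Z_2)]\le CF_1(x+\sqrt v)F_2(y+\sqrt v).$$

For the lower bound, the event $\{Z_1\ge x+\sqrt v,\ Z_2\ge y+\sqrt v\}$ has probability at least an absolute constant. On this event,
$$Z_1Z_2\ge\sqrt v\,(\sqrt v+|x-y|)\ge\delta^2u/9.$$
Indeed, $\rho\ge\sqrt u/3$ if $|x-y|\le\sqrt u$, and $\rho|x-y|\ge u/3$ otherwise. So the whole middle piece is positive with conditional probability
$$1-e^{-Z_1Z_2/(u-2v)}\ge1-e^{-\delta^2/9}.$$
The monotonicity of $F_1$ and $F_2$ finishes the proof. ∎

## 5. Averaging over the subordinator

Fix $x,v>0$, and let $\tau$ be as in (2.5). Define $\zeta=\tau$ if $S_\tau<v$, and $\zeta=\infty$ otherwise. This is a stopping time of the Lévy process $(S,W_S)$. Put
$$G_x(S,s)=G^v_{\{S_r\,:\,r\in\mathbb Q\cap(0,s)\}}(x).$$
By right-continuity and the remarks after (2.5), $G_x(S,s)=\mathbf P^k(\zeta>s\mid S)$ almost surely.

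We need two elementary bounds. For $b>0$ and bounded stopping times $\sigma$, Dynkin's formula and Markov's inequality give
$$\mathbf P^k(S_\sigma\ge b)\le2\mathbf E^k[1-e^{-S_\sigma/b}]\le2\phi_k(1/b)\,\mathbf E^k\sigma,\qquad\mathbf P^k(S_s<b)\le e^{1-s\phi_k(1/b)}.\tag{5.1}$$

**Lemma 7.** *For all $k\ge0$ and $s>0$, with absolute constants,*
$$\mathbf P^k(\zeta>s)\asymp1\wedge\Big(\frac{s^{-1}\vee\phi_k(1/v)}{\phi_k(x^{-2})}\Big)^{1/2}.$$
*Consequently,*
$$\mathbf P^k(\zeta>s/2)\le C\,\mathbf P^k(\zeta>s),\qquad\mathbf E^k[\zeta\wedge s]\le Cs\,\mathbf P^k(\zeta>s).\tag{5.2}$$

*Proof.* Put $\pi(s)=\mathbf P^k(\tau>s)$, $s_0=1/\phi_k(1/v)$ and $s_1=s\wedge s_0$. By (2.5), the claim is that $\mathbf P^k(\zeta>s)\asymp\pi(s_1)$. Also by (2.5), $\pi(s)\le C\pi(2s)$ and $\mathbf E^k[\tau\wedge s]\le Cs\pi(s)$.

If $\zeta>s$, then $\tau>s_1$ or $S_{\tau\wedge s_1}\ge v$. So (5.1) gives
$$\mathbf P^k(\zeta>s)\le\pi(s_1)+2\mathbf E^k[\tau\wedge s_1]/s_0\le C\pi(s_1).$$

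For $s\le s_0$, the lower bound follows from $\zeta\ge\tau$. For $s>s_0$, use independence of increments and (5.1). For a large absolute constant $L$,
$$\mathbf P^k(\zeta=\infty)\ge\mathbf P^k(\tau>2Ls_0,\ S_{2Ls_0}\ge v)\ge\pi(2Ls_0)-e^{1-L}\pi(Ls_0)\ge c\pi(s_0).$$

The estimate just proved implies $\mathbf P^k(\zeta>s')\le C\sqrt{s/s'}\,\mathbf P^k(\zeta>s)$ for $s'\le s$. This gives (5.2). ∎

Let $\mathbf P_u$ be the law of $(S_s)_{s\in\mathbb Q\cap[0,1]}$ given $S_1=u$. It is defined for every $u>0$ by its finite-dimensional densities, and it does not depend on $k$. For $x,y>0$ put
$$Q(u)=\mathbf E_u\,F^u_{\{S_s\,:\,s\in\mathbb Q\cap(0,1)\}}(x,y),$$
$$V_u(s)=s^a+\frac s{\sqrt u},\qquad\beta_u(s)=1\wedge\frac{V_u(s)}{1\wedge V_u(u/|x-y|)}.$$

**Proposition 8.** *For all $x,y>0$ and almost every $u>0$, we have $Q(u)\asymp\beta_u(x)\beta_u(y)$. The constants depend only on $a$.*

*Proof.* Take $v$ from (4.2), with $\delta=\delta(a)$ to be chosen in each case below. Put $\hat S_s=S_1-S_{1-s}$. By Lemma 6,
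$$Q(u)\asymp\tilde Q(u):=\mathbf E_u[G_x(S,1)G_y(\hat S,1)].$$

Set $k=(a/u)^{1/(1-a)}$ and $N=k^a=N(1,u)$, so that $ku=aN$. Then $\phi_k(s^{-2})^{-1/2}\asymp V_u(s)$. Moreover $\sqrt v\asymp\sqrt u\wedge(u/|x-y|)$ and $V_u(\sqrt u)\ge1$. So Lemma 7 gives
$$\mathbf P^k(\zeta>1)\asymp1\wedge\frac{1\wedge V_u(x)}{1\wedge V_u(\sqrt v)}\asymp\beta_u(x).\tag{5.3}$$
If $u\ge1$, then $1\wedge V_u(s)\asymp1\wedge s^a$, so also
$$\mathbf P^0(\zeta>1)\asymp\beta_u(x).\tag{5.4}$$
Every estimate stated for $x$ also holds for $y$. Below, $S'$ is an independent copy of $S$.

By (5.1) and (5.2), for $s\le1$,
$$\mathbf P^0(\zeta>s,\ S_s\ge u/4)\le2(4/u)^a\,\mathbf E^0[\zeta\wedge s]\le Cu^{-a}\,\mathbf P^0(\zeta>s).\tag{5.5}$$
Fix $u_0=u_0(a)\ge1$ such that $Cu_0^{-a}\le\frac12$.

*Case 1: $u\ge u_0$.* Take $\delta=1$. By (2.4) and (5.1), Lemma 4 applies to $S$ under $\mathbf P^0$, with $q(z)=(1+|z|)^{-1-a}$. By (5.2) and (5.4), the measure $\mathbf E^0[G_x(S,\frac12);S_{1/2}\in dz]$ therefore has a density $f_x\le C\beta_u(x)q$.

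Since $G_x(S,1)\le G_x(S,\frac12)$, conditioning on $S_{1/2}$ gives
$$\eta_1(u)\tilde Q(u)\le f_x*f_y(u)\le C\beta_u(x)\beta_u(y)q(u).$$
As $q(u)\asymp\eta_1(u)$ for $u\ge1$, this is the upper bound.

For the lower bound, keep only paths with a jump larger than $S_1/2$. Such a jump is unique, and it exceeds $v$ when $S_1=u$. Thus $G_x$ depends only on the path before the jump, and $G_y$ only on the increments after it.

Let $\nu(z)=cz^{-1-a}$ be the Lévy density of $S$. Apply the Mecke formula to the Poisson measure of jumps, and change variables from the size of the large jump to the total $u$. For almost every $u$ this gives
$$\eta_1(u)\tilde Q(u)\ge\int_0^1\mathbf E^0\Big[G_x(S,s)\,G_y(S',1-s)\,\nu(u-S_s-S'_{1-s});\ S_s<\tfrac u4,\ S'_{1-s}<\tfrac u4\Big]ds.$$
Here $\nu(u-S_s-S'_{1-s})\ge\nu(u)\asymp\eta_1(u)$. By (5.4) and (5.5),
$$\mathbf E^0[G_x(S,s);\ S_s<u/4]\ge\tfrac12\mathbf P^0(\zeta>1)\ge c\beta_u(x).$$
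The lower bound follows by independence.

*Case 2: $u\le u_0$.* Now $N\ge N_0:=N(1,u_0)$. Put $\Sigma=u/\sqrt{1+N}$. Under $\mathbf P^k$, the variable $S_s$ has mean $su$ and variance $s(1-a)u^2/(aN)\le Cs\Sigma^2$.

By (2.4), for $z=su\xi$,
$$\eta^k_s(z)\asymp z^{-1}\omega(sN\xi^{-\gamma})e^{-sNI(\xi)},\qquad I(\xi)=a\xi+(1-a)\xi^{-\gamma}-1.$$
The function $I$ is convex, $I(1)=I'(1)=0$, and $I$ grows like a power at both $0$ and $\infty$. Also $\omega(sN\xi^{-\gamma})\le\sqrt{1+N}\,(1+\xi^{-\gamma})$ for $s\le1$. Hence, for $s\in[\frac13,1]$,
$$\eta_s^k\le C/\Sigma,\qquad\eta^k_s(z)\ge c/\Sigma\quad\text{if }|z-su|\le\Sigma/6.\tag{5.6}$$

For rational $\varepsilon\le\frac13$ and nonnegative functionals $\Phi_1,\Phi_2$ of the path on $[0,\varepsilon]$,
$$\mathbf E_u[\Phi_1(S)\Phi_2(\hat S)]=\frac{\mathbf E^k[\Phi_1(S)\Phi_2(S')\,\eta^k_{1-2\varepsilon}(u-S_\varepsilon-S'_\varepsilon)]}{\eta_1^k(u)}.\tag{5.7}$$
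Take $\varepsilon=\frac13$, $\Phi_1=G_x(\cdot,\frac13)$ and $\Phi_2=G_y(\cdot,\frac13)$. Then (5.2), (5.3) and (5.6) give the upper bound.

For the lower bound, apply optional stopping to the martingale $S_s-su$. By Chebyshev's inequality and (5.2),
$$\mathbf P^k(\zeta>\varepsilon,\ |S_\varepsilon-\varepsilon u|>\Sigma/12)\le C\,\mathbf E^k[\zeta\wedge\varepsilon]\le C\varepsilon\,\mathbf P^k(\zeta>\varepsilon).$$
The constant does not depend on $\delta$. Fix a rational $\varepsilon\le\frac13$ with $C\varepsilon\le\frac14$.

Next, by independence of increments, (5.1) and (5.2),
$$\mathbf P^k(\zeta>\varepsilon,\ S_\varepsilon<v)\le\mathbf P^k(\zeta>\tfrac\varepsilon2)\,\mathbf P^k(S_{\varepsilon/2}<v)\le Ce^{-\varepsilon\phi_k(1/v)/2}\,\mathbf P^k(\zeta>\varepsilon).$$
Since $v\le\delta^2u$, and by concavity,
$$\phi_k(1/v)\ge N\Big[\Big(1+\frac1{a\delta^2N}\Big)^a-1\Big]\ge N_0\Big[\Big(1+\frac1{a\delta^2N_0}\Big)^a-1\Big].$$
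So we can fix $\delta=\delta(a)$ such that $Ce^{-\varepsilon\phi_k(1/v)/2}\le\frac14$.

Now take
$$\Phi_1(S)=G_x(S,\varepsilon)\,\mathbf 1\{S_\varepsilon\ge v,\ |S_\varepsilon-\varepsilon u|\le\Sigma/12\},$$
and define $\Phi_2$ in the same way with $y$. Then $\mathbf E^k\Phi_1\ge\frac12\mathbf P^k(\zeta>\varepsilon)\ge c\beta_u(x)$. On $\{S_\varepsilon\ge v\}$ we have $G_x(S,1)=G_x(S,\varepsilon)$, so $\Phi_1(S)\le G_x(S,1)$. By (5.6) and (5.7), $\tilde Q(u)\ge c\beta_u(x)\beta_u(y)$. ∎

## 6. Proof of Theorem 2 and of (1.3)

Both statements are invariant under the scaling (2.1), so take $t=1$. Put $r=|x-y|$.

Suppose first that $m\le1$. Then $u_\circ\ge1$ and $u_\circ/|x_d-y_d|\ge1$, so $\beta(s)\asymp1\wedge s^a$. In this case Theorem 2 follows from Theorem 1 and (2.5).

It remains to prove both statements when $A=m+\mu r\ge1$. Conditioning on $S$ gives
$$p^m(1,x,y)=\int_0^\infty\eta_1^{\mu^2}(u)g_u(y-x)\,du$$
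and, for almost every $y\in H$,
$$p^m_H(1,x,y)=\int_0^\infty Q(u)\,\eta_1^{\mu^2}(u)g_u(y-x)\,du.$$
Here $Q$, and $\beta_u$ below, are formed with the heights $x_d,y_d$. By (2.4),
$$u\,\eta_1^{\mu^2}(u)g_u(y-x)\asymp\omega(N(1,u))\,u^{-d/2}e^{m-f(u)},\qquad f(u)=\mu^2u+\frac{r^2}{4u}+(1-a)N(1,u).$$

Put $u_*=a(\mu^2-|\theta|^2)^{a-1}$. The definition of $\theta$ gives
$$y-x=2u_*\theta,\quad N(1,u_*)=m_*,\quad\mu^2u_*=|\theta|^2u_*+am_*,\quad f(u_*)=\theta\cdot(y-x)+m_*.$$
In particular $u_*\ge r/(2\mu)$ and $u_*\ge a\mu^{\alpha-2}$. One of $|\theta|^2$ and $\mu^2-|\theta|^2$ is at least $\mu^2/2$, so one of these two inequalities reverses up to a constant. Hence
$$u_*\asymp u_\circ=A/\mu^2.$$

Let $\chi(s)=e^s-1-s$ and $J(s)=f(u_*e^s)-f(u_*)$. The terms linear in $s$ cancel, leaving
$$J(s)=\mu^2u_*\,\chi(s)+|\theta|^2u_*\,\chi(-s)+(1-a)m_*\,\chi(-\gamma s).$$
Thus $J(s)\le CAs^2$ for $|s|\le1$. Also $J(s)\ge cAs^2$ for all real $s$: use the first term when $s\ge0$, and the other two when $s\le0$.

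Suppose a positive function $\Lambda$ satisfies $e^{-C|s|}\le\Lambda(ue^s)/\Lambda(u)\le e^{C|s|}$ for all $u$ and $s$. Since $A\ge1$, the bounds on $J$ give
$$\int_0^\infty\Lambda(u)e^{-f(u)}\frac{du}u\asymp A^{-1/2}\Lambda(u_*)e^{-f(u_*)}.$$
The functions $\omega(N(1,u))$, $u^{-d/2}$, $\beta_u(x_d)$ and $\beta_u(y_d)$ all have this property, with $C=C(d,\alpha)$.

Taking $\Lambda(u)=\omega(N(1,u))u^{-d/2}$ proves (1.3). Multiplying this $\Lambda$ by $\beta_u(x_d)\beta_u(y_d)$ and using Proposition 8 gives
$$p^m_H(1,x,y)\asymp\beta_{u_*}(x_d)\beta_{u_*}(y_d)\,p^m(1,x,y)$$
for almost every $y$. Finally $\beta_{u_*}\asymp\beta_{u_\circ}=\beta$, and continuity extends the estimate to every $y\in H$. ∎

## 7. Proof of Theorem 3

We drop the superscript $m$. Since $p(1,x,\cdot)\asymp q(\cdot-x)$ with $q=1\wedge j^m$, the semigroup property gives
$$p(t,x',y')\asymp p(t,x,y)\qquad(t\ge1,\ |x-x'|\le L,\ |y-y'|\le L),\tag{7.1}$$
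with constants depending only on $d,\alpha,M,L$.

Suppose that $D_1\subset D\subset D_2$ are spectrally fat. Let $x',y'$ be within distance $L$ of $x,y$ respectively, with $B(x',1)\cup B(y',1)\subset D_1$. Then $h_{D_1}\le h_D\le h_{D_2}$ and $h_{D_i}(x')\asymp h_{D_i}(y')\asymp1$. Theorem 1 and (7.1) give, for all $z$,
$$c\,h_D(x)\,p_{D_1}(1,x',z)\le p_D(1,x,z)\le C\,h_D(x)\,p_{D_2}(1,x',z).$$
The same holds for $y$ and $y'$. Splitting the time interval as $1+(t-2)+1$, we obtain
$$c\,p_{D_1}(t,x',y')\le\frac{p_D(t,x,y)}{h_D(x)h_D(y)}\le C\,p_{D_2}(t,x',y').\tag{7.2}$$

**Proof of (i).** Take $D_1=\{z_d>\ell\}$, $D_2=H$, $x'=x+(\ell+1)e_d$ and $y'=y+(\ell+1)e_d$. Since $y'-x'=y-x$, the function $\beta$ and the free kernel are unchanged. Apply Theorem 2 to both ends of (7.2), and use $\beta(s)\le\beta(bs)\le b\beta(s)$ for $b\ge1$.

**Proof of (ii).** Take $D_1=\{|z|>\ell\}$ and $D_2=\mathbb R^d$. For any $R_0\ge\ell+1$ we can choose $x',y'$ within distance $R_0+2$ of $x,y$ such that
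$$|x'|\ge R_0,\qquad|y'|\ge R_0,\qquad r:=|x'-y'|\ge1.$$
By (7.1) and (7.2), it suffices to find $R_0=R_0(d,\alpha,M,\ell)$ such that, for all such points,
$$p_{D_1}(t,x',y')\ge\tfrac14\,p(t,x',y').\tag{7.3}$$

Let $\Pi$ be the probability measure proportional to $\eta_t^{\mu^2}(u)g_u(y'-x')\,du$. Writing $p(t,r)$ for the radial profile, (7.1) with $L=1$ gives
$$\int\frac r{4u}\,\Pi(du)\le\int e^{(2r-1)/(4u)}\,\Pi(du)=\frac{p(t,r-1)}{p(t,r)}\le C.$$
So $\Pi(r/u\le b_0)\ge\frac12$ for some $b_0=b_0(d,\alpha,M)$.

Fix $u$ with $r/u\le b_0$, and put $b=(y'-x')/u$. On $[0,u/2]$, the Brownian bridge from $x'$ to $y'$ of duration $u$ has a density with respect to the law of $x'+W_s+bs$. This density is $g_{u/2}(W_{u/2})/g_u(0)\le2^{d/2}$.

Let $f_0(s)=e^{-|b|s/2}/s$ and $f(z)=e^{-b\cdot z/2}f_0(|z|)$. For $z\ne0$ and $d\ge3$,
$$(\Delta+b\cdot\nabla)f(z)=(d-3)\,e^{-b\cdot z/2}f_0'(|z|)/|z|\le0.$$
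Also $f(x')\le1/R_0$, and $f\ge e^{-b_0\ell}/\ell$ on $\{|z|=\ell\}$. By optional stopping, $x'+W_s+bs$ ever hits $\{|z|\le\ell\}$ with probability at most $\ell e^{b_0\ell}/R_0$.

The second half of the bridge is handled in the same way after time reversal. So the bridge stays in $D_1$ with probability at least $\frac12$ once $R_0\ge2^{d/2+2}\ell e^{b_0\ell}$.

The subordinate process stays in $D_1$ up to time $t$ whenever the Brownian path does so up to time $S_t$. Integrating against $\Pi$ gives (7.3). ∎

## References

1. K. Bogdan, T. Grzywny, M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions, *Ann. Probab.* 38 (2010).
2. K. Bogdan, T. Grzywny, M. Ryznar, Dirichlet heat kernel for unimodal Lévy processes, *Stochastic Process. Appl.* 124 (2014).
3. K. Bogdan, T. Kulczycki, M. Kwaśnicki, Estimates and structure of α-harmonic functions, *Probab. Theory Related Fields* 140 (2008).
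4. Z.-Q. Chen, P. Kim, R. Song, Heat kernel estimates for the Dirichlet fractional Laplacian, *J. Eur. Math. Soc.* 12 (2010).
5. Z.-Q. Chen, P. Kim, R. Song, Sharp heat kernel estimates for relativistic stable processes in open sets, *Ann. Probab.* 40 (2012), 213–244.
6. Z.-Q. Chen, P. Kim, R. Song, Global heat kernel estimates for relativistic stable processes in half-space-like open sets, *Potential Anal.* 36 (2012).
7. Z.-Q. Chen, P. Kim, R. Song, Global heat kernel estimate for relativistic stable processes in exterior open sets, *J. Funct. Anal.* 263 (2012).
8. Z.-Q. Chen, P. Kim, R. Song, Dirichlet heat kernel estimates for rotationally symmetric Lévy processes, *Proc. London Math. Soc.* 109 (2014); arXiv:1303.6449.
9. Z.-Q. Chen, J. Tokle, Global heat kernel estimates for fractional Laplacians in unbounded open sets, *Probab. Theory Related Fields* 149 (2011).
10. S. Cho, P. Kim, R. Song, Z. Vondraček, Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings, *J. Math. Pures Appl.* 143 (2020).
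11. S. Cho, R. Song, Approximate factorizations for non-symmetric jump processes, arXiv:2504.14763.
12. T. Grzywny, K.-Y. Kim, P. Kim, Estimates of Dirichlet heat kernel for symmetric Markov processes, *Stochastic Process. Appl.* 130 (2020).
13. M. Kwaśnicki, J. Małecki, M. Ryznar, Suprema of Lévy processes, *Ann. Probab.* 41 (2013), 2047–2065.
14. J. Małecki, G. Serafin, Dirichlet heat kernel for the Laplacian in a ball, *Potential Anal.* 52 (2020).
15. V. M. Zolotarev, *One-dimensional Stable Distributions*, Amer. Math. Soc., 1986.
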